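\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\err}{\operatorname{err}}

\title{Connected $f$-Factors for Every Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $f$-factor of an $n$-vertex graph is a connected spanning subgraph in which each vertex $v$ has degree $f(v)$. Ganian, Narayanaswamy, Ordyniak, Rahul and Ramanujan studied the case $f\ge n/g$. They gave a quasi-polynomial algorithm for polylogarithmic $g$ and a randomized polynomial algorithm for logarithmic $g$. We remove the restriction on $g$, and we replace $g$ by the smaller parameter $\kappa=\sum_v 1/(f(v)+1)$. For every $f$, a connected $f$-factor can be found in randomized time $2^{\bigoh(\kappa)}n^{\bigoh(1)}$, and the base of the exponential tends to $2$ as $\min f$ grows. Thus randomized polynomial time only requires the harmonic mean of $f$ to be $\Omega(n/\log n)$. We also give a deterministic $(n/\kappa)^{\bigoh(\kappa)}$-time algorithm that handles arbitrary edge costs. It answers the question of whether the problem has a deterministic single-exponential algorithm. Finally, we reduce the problem to $2^{\epsilon n}$ instances of \textsc{Directed Hamiltonian Cycle} of linear size. With a recent algorithm for that problem, this gives deterministic subexponential time for every $f$.
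\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices and let $f:V\to\mathbb N$. An \emph{$f$-factor} is a spanning subgraph with degree $f(v)$ at each vertex $v$. Tutte~\cite{Tutte} showed how to find one in polynomial time. In \textsc{Connected $f$-Factor} the subgraph must also be connected, and the case $f\equiv2$ is already \textsc{Hamiltonian Cycle}. Philip and Ramanujan~\cite{PR} solved the general problem in randomized time $\bigoh^*(2^n)$, where $\bigoh^*$ hides factors polynomial in the input length. The existence of a deterministic $2^{\bigoh(n)}$-time algorithm is recorded as open in~\cite{GNORR}.

Large degrees make the problem easier. Suppose that $f(v)\ge n/g$ for all $v$, where $1\le g=g(n)\le n$. Ganian et al.~\cite{GNORR} solved the problem in time $\bigoh^*(n^{2g})$ for polylogarithmic $g$; see Narayanaswamy and Rahul~\cite{NR} for the weighted version. They also solved it in randomized polynomial time for $g=\bigoh(\log n)$. Their method repeatedly refines a partition of $V$ and repairs the current factor. Every repair may change about $2g$ edges at a vertex, and the analysis needs $n\ge6g^4$. It also needs the lower bound on $f$ at every vertex.

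\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Setting & Earlier methods & This paper\\
\hline
randomized polynomial time & $\min f=\Omega(n/\log n)$ \cite{GNORR} & $\kappa=\bigoh(\log n)$\\
$f\ge n/g$, randomized & $2^g$ if $n\ge6g^4$ \cite{GNORR} & $2^{\bigoh(g)}$ for all $g$\\
$f\ge n/g$, deterministic & $n^{2g}$ if $n\ge 2g^4$ \cite{NR} & $(2n/g)^{\bigoh(g)}$ for all $g$\\
arbitrary $f$ & $2^n$, randomized \cite{PR} & $2^{\epsilon n}$, deterministic, using \cite{KKN}\\
\hline
\end{tabular}
\caption{Known and new bounds, without polynomial factors.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Our results and techniques.}
We make no assumption on $f$. Our bounds, summarized in Table~\ref{tab}, depend on
\[
\kappa=\sum_{v\in V}\frac1{f(v)+1}
\qquad\text{and}\qquad
\delta=\min_{v\in V}f(v).
\]
If $f\ge n/g$, then $\kappa<g$. The main result is the following.

\begin{theorem}\label{thm:rand}
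Given $G$, $f$ and edge costs in $\{0,\dots,W\}$, a randomized algorithm finds a minimum-cost connected $f$-factor, if one exists, with probability at least $1/2$ in time
\[
2^{(1+\bigoh(\delta^{-1/12}))\kappa}\,(n+W)^{\bigoh(1)}.
\]
Every subgraph that it outputs is a connected $f$-factor.
\end{theorem}

For the unweighted problem with $f\ge n/g$, the time is $\bigoh^*(2^{\bigoh(g)})$ for every $g$, and $\bigoh^*(2^{(1+o(1))g})$ for every $g=o(n)$. The theorem also enlarges the polynomial case of~\cite{GNORR}. For example, $f$ may be arbitrary on $\log n$ vertices and as small as $\sqrt n$ on another $\sqrt n\log n$ vertices, if it is at least $n/\log n$ elsewhere.

\begin{theorem}\label{thm:det}
For arbitrary integer edge costs, a minimum-cost connected $f$-factor can be found deterministically in time $\bigoh^*((n/\kappa)^{\bigoh(\kappa)})$. This is $\bigoh^*((2n/g)^{\bigoh(g)})$ if $f\ge n/g$, and it is always $\bigoh^*(2^{\bigoh(n)})$.
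\end{theorem}

The lower bound in~\cite{GNORR} assumes the Exponential Time Hypothesis. Subexponential algorithms for $3$-SAT have recently been announced (see~\cite{KKN}), so we base no claim on that hypothesis. Moreover, a preprint of Koana, Kumabe and Nederlof~\cite[Theorem~1.2]{KKN} decides \textsc{Directed Hamiltonian Cycle} on $N$ vertices in deterministic time $2^{o(N)}$. We show that such an algorithm carries over to every $f$.

\begin{theorem}\label{thm:sub}
For every fixed $\epsilon>0$, one can construct from $(G,f)$, in deterministic time $\bigoh^*(2^{\epsilon n})$, a list of digraphs with $\bigoh_\epsilon(n)$ vertices each, such that $G$ has a connected $f$-factor if and only if one of them is Hamiltonian. Hence, by~\cite{KKN}, \textsc{Connected $f$-Factor} can be decided in deterministic time $\bigoh(2^{\epsilon n})$ for every $\epsilon>0$.
\end{theorem}

Only the last sentence of Theorem~\ref{thm:sub} depends on~\cite{KKN}.

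The proofs share two steps. First, we show that $6\kappa$ edges determine the optimal connected $f$-factor: it is the lightest $f$-factor that contains them. Second, we approximate it without knowing these edges, by a lightest factor whose prescribed degrees differ from $f$ at only a few vertices. For Theorem~\ref{thm:rand}, such factors predict the neighborhoods in the optimum well enough to yield a partition into about $\kappa$ parts. It remains to connect these parts, which the algebraic method of~\cite{PR,GNORR} can do. Closeness of a connected optimum to an unconstrained one has been used before for many-visits tours and connected flows~\cite{KLNSW,MNSS}. Other borrowed ideas are credited where they appear.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:generic} contains the structural results, the reduction to connecting a partition, and the proof of Theorem~\ref{thm:det}. Theorems~\ref{thm:rand} and~\ref{thm:sub} are proved in Sections~\ref{sec:rand} and~\ref{sec:class}.

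\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We identify a spanning subgraph $H$ with its edge set, and write $d_H(v)$ and $N_H(v)$ for degrees and neighborhoods. For $Z\subseteq V$, let $E[Z]$ be the set of edges with both ends in $Z$, and $\partial Z$ the set of edges with exactly one end in $Z$. A numerical function applied to a set means the sum of its values. A subgraph \emph{connects} a partition $\cQ$ of $V$ if it becomes connected when each part is identified to one vertex.

We may assume $n\ge2$ and $1\le f(v)\le d_G(v)$ for all $v$. Then $1\le\kappa\le n/2$. Let $e_1,\dots,e_m$ be the edges and $c$ the cost function, with $c=0$ in the unweighted problem. Define \emph{weights} $w(e_i)=2^mc(e_i)+2^{i-1}$. Distinct subgraphs have distinct weights, and the lightest member of any family has minimum cost. We write $M(h)$ for the lightest $h$-factor, if there is one.

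Our algorithms never accept a no-instance. In the analysis we therefore assume that a connected $f$-factor exists, and \emph{$H^*$ denotes the lightest one}. We use two standard facts~\cite[Chapter~33]{Schrijver}.

\begin{fact}\label{fact:alg}
The lightest $h$-factor containing a given edge set can be computed, or shown not to exist, in polynomial time.
\end{fact}

\begin{fact}\label{fact:poly}
The convex hull of the $f$-factors consists of the vectors $x\in[0,1]^E$ that satisfy $x(\partial\{v\})=f(v)$ for all $v$ and
\begin{equation}\label{eq:blossom}
x(\partial U\setminus F)+|F|-x(F)\ge1
\qquad(U\subseteq V,\ F\subseteq\partial U,\ f(U)+|F|\text{ odd}).
\end{equation}
\end{fact}

\subsection{Alternating Trails and Circuits}

Let $H$ and $H'$ have the same degrees outside a set $Z$. At each vertex outside $Z$, pair the incident edges of $H\setminus H'$ with those of $H'\setminus H$. Following the pairs partitions $H\sd H'$ into trails, which we call \emph{$Z$-trails}. A $Z$-trail is either closed and avoids $Z$, or it meets $Z$ exactly in its two ends, which may coincide. If $C$ is a union of $Z$-trails, then $H\sd C$ and $H'\sd C$ have the same degrees as $H$ outside $Z$. Also, for every $\omega:E\to\mathbb R$,
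\begin{equation}\label{eq:switch}
\omega(H\sd C)+\omega(H'\sd C)=\omega(H)+\omega(H').
\end{equation}

The next fact is the decomposition into minimal alternating circuits used in~\cite{NR,GNORR}.

\begin{fact}\label{fact:circ}
If $H$ and $H'$ are $f$-factors, then $H\sd H'$ can be partitioned into sets $C$ such that $H\sd C$ is an $f$-factor and $C\cap H$ has maximum degree at most $2$.
\end{fact}

\begin{proof}
Partition $H\sd H'$ into minimal nonempty sets $C$ for which $H\sd C$ is an $f$-factor. Fix $v$ and split such a $C$ into $\{v\}$-trails. Switching one of them changes only the degree of $v$, and changes it by $0$ or $\pm2$. By minimality, $C$ is one trail with change $0$, or two trails with changes $2$ and $-2$. In both cases at most two edges of $C\cap H$ meet $v$.
\end{proof}

\section{A Generic Algorithm for Finding Connected $f$-Factors}\label{sec:generic}

We reduce to the following variant of the \textsc{Partition Connector} problem of~\cite{GNORR}.

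\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{List Partition Connector}\\
\emph{Instance}: $G$, $f$, edge costs, a partition $\cQ$ of $V$, and for each vertex $v$ at most $f(v)$ pairwise disjoint sets of edges incident with $v$, called \emph{lists}.\\
\emph{Task}: Find a cheapest \emph{solution}, that is, an $f$-factor that connects $\cQ$ and meets every list.
\end{minipage}}
\end{center}

Throughout, $A=6\lceil\delta^{1/12}\rceil$. All constants hidden in this section are absolute.

\begin{theorem}\label{thm:red}
A randomized algorithm computes, in time $\bigoh^*(2^{\bigoh(\kappa/A)})$, instances of \textsc{List Partition Connector} on $(G,f)$ with the following properties.
\begin{enumerate}
\item[(a)] Each partition has at most $\kappa+\bigoh(\kappa/A)$ parts.
\item[(b)] Every solution of every instance is connected.
\item[(c)] With probability at least $3/4$, $H^*$ is a solution of some instance.
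\end{enumerate}
\end{theorem}

The objects constructed in Sections~\ref{sec:anchor} and~\ref{sec:release} depend on $H^*$. They are used only in the analysis.

\subsection{Few Edges Determine the Optimum}\label{sec:anchor}

The random order in the next proof is the one behind the Caro--Wei bound and the bounds for target sets in~\cite{ABW}.

\begin{lemma}\label{lem:anchor}
There is $S\subseteq H^*$ with $|S|\le6\kappa$ such that $H^*$ is the lightest $f$-factor containing $S$.
\end{lemma}

\begin{proof}
In a uniformly random order of $V$, a vertex $v$ has fewer than three earlier $H^*$-neighbors with probability at most $3/(f(v)+1)$. Fix an order with at most $3\kappa$ such vertices. Scan $V$ in this order, maintaining a partition of the scanned vertices into classes.

If $v$ has fewer than three earlier $H^*$-neighbors, it opens a new class. If it has at least three and they all lie in one class, it joins that class. Otherwise choose two of them in different classes, put their edges to $v$ into $S$, and merge the two classes together with $v$. After the scan, merge the remaining classes one at a time along edges of $H^*$, and put these edges into $S$. There are fewer than $3\kappa$ merges in total, so $|S|\le6\kappa$.

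Let $X\subseteq H^*\setminus S$ have maximum degree at most $2$. By induction over the process, every class lies in one component of $H^*\setminus X$. Thus $H^*\setminus X$ is connected.

Suppose that an $f$-factor $H\supseteq S$ is lighter than $H^*$. By Fact~\ref{fact:circ} there is $C\subseteq H^*\sd H$ such that $H^*\sd C$ is an $f$-factor lighter than $H^*$ and $C\cap H^*$ has maximum degree at most $2$. Since $C$ avoids $S$, this factor is connected, a contradiction.
\end{proof}

Fix such an $S$. We now adjust the weights so that $H^*$ stays optimal when only the parities of the degrees are prescribed. The underlying convexity on parity classes also appears in work of Lassota and Ligthart~\cite{LL}.

\begin{lemma}\label{lem:price}
There is $\omega:E\to\mathbb R$ such that:
\begin{enumerate}
\item[(a)] distinct subgraphs have distinct $\omega$-weights;
\item[(b)] $\omega$ and $w$ order any two subgraphs with equal degrees in the same way;
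\item[(c)] $\omega(H)\ge\omega(H^*)$ whenever $H\supseteq S$ and $d_H\equiv f\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the polytope of all $x\in[0,1]^E$ that satisfy~\eqref{eq:blossom} and equal $1$ on $S$. Adding the degree equations gives a face of the $f$-factor polytope. By Lemma~\ref{lem:anchor}, $H^*$ minimizes $w$ on this face. Linear programming duality gives multipliers $y_v$ for the degree equations such that $H^*$ minimizes $\omega_0(uv)=w(uv)-y_u-y_v$ over all of $\Pi$.

Every $H$ as in (c) lies in $\Pi$. Indeed, the left side of~\eqref{eq:blossom} is $|(H\cap\partial U)\sd F|$, which is odd because $|H\cap\partial U|\equiv f(U)\pmod 2$. So $\omega_0$ satisfies (c). For two distinct subgraphs with equal degrees, the difference in $\omega_0$ equals the difference in $w$, which is a nonzero integer. Obtain $\omega$ by lowering $\omega_0$ on the edges of $H^*$ and raising it on the other edges, by generic amounts with total less than $1$.
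\end{proof}

\subsection{Releasing Degree Constraints}\label{sec:release}

For $Z\subseteq V$, let $H_Z$ minimize $\omega$ among all subgraphs that have degree $f(v)$ at every $v\notin Z$. These subgraphs need not contain $S$. By Lemma~\ref{lem:price}(b),
\begin{equation}\label{eq:recover}
H_Z=M(d_{H_Z}).
\end{equation}
So an algorithm can recover $H_Z$ from its degrees on $Z$, without knowing $S$ or $\omega$. Let $\err_Z(v)$ be the degree of $v$ in $H_Z\sd H^*$. Note that $|d_{H_Z}(v)-f(v)|\le\err_Z(v)$.

\begin{lemma}\label{lem:inside}
For every $Z\subseteq V$ we have $\sum_{v\in Z}\err_Z(v)\le2|S|+2|Z|$.
\end{lemma}

\begin{proof}
Split $H_Z\sd H^*$ into $Z$-trails. The sum is twice the number of trails with ends in $Z$. At most $|S|$ of these meet $S$. Regard the others as edges of a multigraph on $Z$, with loops allowed. It suffices to show that this multigraph is a forest.

Otherwise the trails along a cycle form a nonempty set $C$ that avoids $S$ and has all degrees even. The choice of $H_Z$ gives $\omega(H_Z\sd C)>\omega(H_Z)$. Then $\omega(H^*\sd C)<\omega(H^*)$ by~\eqref{eq:switch}, contrary to Lemma~\ref{lem:price}(c).
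\end{proof}

\begin{lemma}\label{lem:one}
If $v\in Z$, then $\err_{Z\setminus\{v\}}(v)\le2\err_Z(v)+2$.
\end{lemma}

\begin{proof}
Put $H=H_Z$ and $H'=H_{Z\setminus\{v\}}$, and split $H\sd H'$ into $Z$-trails. For a trail $T$ let
\[
\sigma(T)=d_{T\cap H}(v)-d_{T\cap H'}(v)\in\{0,\pm1,\pm2\}.
\]
No nonempty collection of trails has $\sigma$-sum zero. For if $C$ were its union, then $H\sd C$ and $H'\sd C$ would satisfy the degree constraints defining $H$ and $H'$, respectively. Both $\omega$-weights would then increase, contrary to~\eqref{eq:switch}.

In particular $\sigma(T)\ne0$, so $T$ has exactly $|\sigma(T)|$ edges at $v$. If both signs occur, then the absence of zero sums forces exactly one value to be $\pm1$ and all the others to be $\mp2$. In every case
\[
d_{H\sd H'}(v)=\sum_T|\sigma(T)|\le\Bigl|\sum_T\sigma(T)\Bigr|+2=|d_H(v)-f(v)|+2\le\err_Z(v)+2.
\]
The claim follows from the triangle inequality.
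\end{proof}

These two lemmas concern vertices of $Z$. A leave-one-out argument, in the spirit of the sampling lemma of G\"artner and Welzl~\cite{GW}, transfers the bound to all other vertices.

\begin{lemma}\label{lem:fixed}
For every $r:V\to\mathbb R_{>0}$ there is a random set $Z\subseteq V$ such that
\[
\mathbb E[r(Z)]\le24\kappa
\qquad\text{and}\qquad
\mathbb E[\err_Z(v)\mathbf 1_{v\notin Z}]\le r(v)+6\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
For $p\in[0,1]^V$, put each $v$ into $Z$ independently with probability $p_v$. Let $\eta_v(p)=\mathbb E[\err_{Z\setminus\{v\}}(v)]$, which is a polynomial in $p$. By Brouwer's theorem the map
\[
p\longmapsto\bigl(\max\{0,\min\{1,\ p_v+\eta_v(p)-r(v)-6\}\}\bigr)_{v\in V}
\]
has a fixed point. At that point, $p_v>0$ implies $\eta_v\ge r(v)+6$, and $p_v<1$ implies $\eta_v\le r(v)+6$.

The event $v\in Z$ is independent of $Z\setminus\{v\}$. So the second expectation in the statement is $(1-p_v)\eta_v\le r(v)+6$. For the first, Lemmas~\ref{lem:inside} and~\ref{lem:one} give
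\[
\sum_vp_vr(v)\le\sum_vp_v(\eta_v-6)
=\mathbb E\Bigl[\sum_{v\in Z}\bigl(\err_{Z\setminus\{v\}}(v)-6\bigr)\Bigr]\le4|S|\le24\kappa.\qedhere
\]
\end{proof}

\subsection{The Reduction to \textsc{List Partition Connector}}

Write $\bar f(v)=f(v)+1$ and $\ell(v)=\lceil\log_2\bar f(v)\rceil\ge1$. Since $\ell(v)^3=\bigoh(\bar f(v)^{1/2})$ and $A^6=\bigoh(\sqrt\delta)$,
\begin{equation}\label{eq:sum}
\sum_v\frac{\ell(v)^3}{\bar f(v)^2}=\bigoh(\kappa/A^6).
\end{equation}
Define the \emph{size} of a function $z:V\to\mathbb Z$ as $\sum_{v:z(v)\ne0}(\ell(v)+|z(v)|/A)$.

\begin{lemma}\label{lem:count}
Let $\beta=\bigoh(\kappa/A)$. The functions of size at most $\beta$, and the sets $X\subseteq V$ with $\ell(X)\le\beta$, can be listed in time $\bigoh^*(2^{\bigoh(\kappa/A)})$.
\end{lemma}

\begin{proof}
Since $\sum_{j\ge1}4^{-j/A}\le A$, the number of functions is at most
\[
4^\beta\sum_z4^{-\operatorname{size}(z)}\le4^\beta\prod_v\Bigl(1+\frac{2A}{\bar f(v)^2}\Bigr)=2^{\bigoh(\kappa/A)},
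\]
by~\eqref{eq:sum}. Backtracking lists them with polynomial overhead, because every partial function can be extended by zeros. The indicator of a set $X$ has size at most $2\ell(X)$.
\end{proof}

A \emph{prediction} assigns to each vertex $v$ a set $P(v)\subseteq N_G(v)$ of $f(v)$ vertices. It need not be symmetric. The members of $P(v)\setminus N_{H^*}(v)$ are \emph{false}, and $b(v)$ denotes their number.

\begin{lemma}\label{lem:predict}
In time $\bigoh^*(2^{\bigoh(\kappa/A)})$ one can list predictions such that, for one of them, some set $Z$ satisfies
\[
\ell(Z)=\bigoh(\kappa/A)
\qquad\text{and}\qquad
\sum_{v\notin Z}\frac{b(v)^2\ell(v)}{\bar f(v)^2}=\bigoh(\kappa/A^4).
\]
\end{lemma}

\begin{proof}
Go through all triples $z_1,z_2,z_3$ of functions of size $\bigoh(\kappa/A)$ for which the factors $M(f+z_i)$ exist. Each triple gives a prediction as follows. If all three $z_i$ vanish at $v$, consider the neighborhoods of $v$ in the three factors. Choose two with the smallest symmetric difference, and let $P(v)$ be either of them. At the other vertices choose $P(v)$ arbitrarily.

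For the analysis, draw $Z_1,Z_2,Z_3$ independently from Lemma~\ref{lem:fixed} with $r=A\ell$. Put $Z=Z_1\cup Z_2\cup Z_3$, so that $\mathbb E[\ell(Z)]\le72\kappa/A$. Consider the prediction given by $z_i=d_{H_{Z_i}}-f$. By~\eqref{eq:recover}, its three factors are the $H_{Z_i}$.

Fix $v$. The variables $a_i=\err_{Z_i}(v)\mathbf 1_{v\notin Z_i}$ are independent, and each has mean at most $2A\ell(v)$. Let $a$ be their median, and suppose that $v\notin Z$. The two chosen neighborhoods differ in at most $2a$ elements, and one of them differs from $N_{H^*}(v)$ in at most $a$ elements. Hence $b(v)\le3a$, and
\[
\mathbb E[b(v)^2\mathbf 1_{v\notin Z}]\le9\,\mathbb E[a_1a_2+a_1a_3+a_2a_3]\le108A^2\ell(v)^2.
\]
By~\eqref{eq:sum} and Markov's inequality, some outcome satisfies both bounds in the statement. For this outcome, Lemma~\ref{lem:inside} bounds the size of each $z_i$ by $\ell(Z)+(12\kappa+2|Z|)/A=\bigoh(\kappa/A)$. So its prediction is listed.
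\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We describe one \emph{trial} for a prediction $P$. Order $V$ uniformly at random, and call $v$ a \emph{root} if it precedes all of $P(v)$. Abandon the trial if there are more than $(1+1/A)\kappa$ roots. Each non-root $v$ receives \emph{parents}. If at least $A$ members of $P(v)$ precede $v$, its parents are the first $A$ members of $P(v)$. Otherwise its only parent is the first member of $P(v)$.

For every set $X$ with $\ell(X)=\bigoh(\kappa/A)$, scan $V$ in the chosen order. Build classes and lists by applying to each vertex $v$ the first rule that fits.
\begin{enumerate}
\item[(R1)] If $v$ is a root or $v\in X$, then $v$ opens a new class.
\item[(R2)] If $v$ has a single parent $u$, then $v$ gets the list $\{vu\}$ and joins the class of $u$.
\item[(R3)] If two parents $u,u'$ lie in one class, then $v$ gets the list $\{vu,vu'\}$ and joins that class.
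\item[(R4)] Choose a uniformly random pair of distinct parents $u,u'$. Give $v$ the two lists $\{vu\}$ and $\{vu'\}$, and merge the classes of $u$ and $u'$ together with $v$.
\end{enumerate}
Output the resulting partition and lists.

\emph{Properties (a) and (b).} At most $k=(1+1/A)\kappa+|X|=\kappa+\bigoh(\kappa/A)$ classes are opened, which gives (a). If a subgraph meets all lists, then by induction each class lies in one of its components. This gives (b).

\emph{Property (c).} Let $P$ and $Z$ be as in Lemma~\ref{lem:predict}. Say that $v$ \emph{fails} if it has a single parent and that parent is false, or if it has at least two false parents. Consider the order on $P(v)\cup\{v\}$. In the first case a false member comes first and $v$ is among the first $A$ elements. In the second case two false members are among the first $A$ elements. Therefore
\[
\Pr[v\text{ fails}]\le\frac{b(v)A+b(v)^2A^2/2}{\bar f(v)(\bar f(v)-1)}\le\frac{3A^2b(v)^2}{\bar f(v)^2}.
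\]
Thus the set $Y$ of failing vertices outside $Z$ has $\mathbb E[\ell(Y)]=\bigoh(\kappa/A^2)$. By Markov's inequality, $\ell(Y)=\bigoh(\kappa/A)$ except with probability $1/(4A)$. The expected number of roots is exactly $\kappa$, so the trial continues with probability at least $1/(A+1)\ge1/(2A)$. Hence, with probability at least $1/(4A)$, the trial performs a scan with $X=Z\cup Y$.

In this scan $H^*$ meets all lists created by (R2) and (R3). At an application of (R4), at most one of the $A$ parents is false. So $H^*$ meets both new lists with probability at least $1-2/A$, whatever happened earlier. Each application of (R4) merges two classes, so there are fewer than $k$ applications. The trial therefore outputs an instance solved by $H^*$ with probability at least
\[
\frac{(1-2/A)^k}{4A}=\frac{2^{-\bigoh(\kappa/A)}}{4A}.
\]
Running $\bigoh(A)\,2^{\bigoh(\kappa/A)}$ trials for each listed prediction gives (c). The time bound follows from Lemmas~\ref{lem:count} and~\ref{lem:predict}.
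\end{proof}

\subsection{A Deterministic Algorithm for Arbitrary Bounds}

The next lemma recovers a part of $H^*$ from a nearby subgraph. It uses the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}.

\begin{lemma}\label{lem:dp}
Let $Z\subseteq V$, $F\subseteq E[Z]$, $B\subseteq E$ and $t\in\mathbb N$, and put $\gamma=\binom{|Z|+2t}{|Z|}$. In time $\bigoh^*(2^{\bigoh(|Z|)}\gamma)$ one can compute a family $\cR(Z,F,B,t)$ of at most $4^{|Z|}\gamma$ subsets of $F$. If $|(H^*\sd B)\cap F|\le t$, then the family contains $H^*\cap F$.
\end{lemma}

\begin{proof}
The case $Z=\emptyset$ is trivial, so fix $z_0\in Z$. For $J\subseteq F$, let $\chi_J$ be the vector over $\mathbb F_2$ indexed by the sets $U\subseteq Z\setminus\{z_0\}$, with $\chi_J(U)=1$ exactly when $J\cap\partial U=\emptyset$.

Order $F$, and let $F_i$ consist of its first $i$ edges. Start from $\cR_0=\{\emptyset\}$. To obtain $\cR_i$, take every member of $\cR_{i-1}$ with and without the $i$th edge. Keep the sets $J$ with $\|d_J-d_{B\cap F_i}\|_1\le2t$, and group them by $d_J$. There are at most $2^{|Z|}\gamma$ groups. In each group, discard $J$ if $\chi_J$ is spanned by the vectors of lighter members. At most $2^{|Z|}$ sets remain in each group. Output $\cR_{|F|}$.

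We show by induction that $J=H^*\cap F_i$ belongs to $\cR_i$. It is generated, and it passes the degree test. Let $K=H^*\setminus F_i$. Every component of $(V,K)$ meets $Z$. Put $\psi(U)=1$ if no such component meets both $U$ and $Z\setminus U$, and $\psi(U)=0$ otherwise. If $J'\subseteq F_i$ and $K\cup J'$ has $j$ components, then $\langle\chi_{J'},\psi\rangle=2^{j-1}\bmod2$. In particular $\langle\chi_J,\psi\rangle=1$. If $J$ were discarded, some lighter $J'$ in its group would also have inner product $1$. Then $K\cup J'$ would be a connected $f$-factor lighter than $H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $t=\lfloor36\kappa\rfloor$. Go through all $Z$ with $|Z|\le12\kappa$, and all $h$ that agree with $f$ outside $Z$, satisfy $\|h-f\|_1\le t$ and admit an $h$-factor. For every $J\in\cR(Z,E[Z],M(h),t)$, compute the lightest $f$-factor containing $J$. Return the lightest connected factor found.

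Let $Z$ be the set of ends of the edges in $S$, and let $h=d_{H_Z}$. By Lemma~\ref{lem:inside}, this pair is considered and $|(H^*\sd H_Z)\cap E[Z]|\le t$. By~\eqref{eq:recover} and Lemma~\ref{lem:dp}, the set $J=H^*\cap E[Z]$ is tried. Since $S\subseteq J\subseteq H^*$, it yields $H^*$.

Each $Z$ takes time $\bigoh^*(2^{\bigoh(\kappa)})$. The number of sets $Z$ is at most $(n/\kappa)^{12\kappa}(1+\kappa/n)^n\le(n/\kappa)^{12\kappa}e^\kappa$. As $n/\kappa\ge2$, the first bound follows. The other two follow because $x\ln(en/x)$ increases on $(0,n]$.
\end{proof}

\section{A Randomized Algorithm for Arbitrary Bounds}\label{sec:rand}

The following algorithm is that of Ganian et al.~\cite{GNORR}, which builds on~\cite{PR,CutCount}, with lists and costs added.

\begin{lemma}\label{lem:lpc}
\textsc{List Partition Connector} with costs in $\{0,\dots,W\}$ can be solved with probability at least $3/4$ in time $2^{|\cQ|}(n+W)^{\bigoh(1)}$.
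\end{lemma}

\begin{proof}
Build a graph $\Gamma$ with $f(v)$ copies of each vertex $v$, and two adjacent vertices $u_e,v_e$ for each edge $e=uv$. Reserve one copy of $v$ for each list at $v$, and join it to the vertices $v_e$ with $e$ in that list. Join the other copies of $v$ to all vertices $v_e$. A perfect matching of $\Gamma$ determines the subgraph consisting of all $e=uv$ for which $u_ev_e$ is not in the matching. Since the lists at a vertex are disjoint, these subgraphs are exactly the $f$-factors meeting all lists.

Take an indeterminate $x_a$ for each edge $a$ of $\Gamma$, and one more indeterminate $y$. Label $a$ with $x_ay^{c(e)}$ if it joins a copy of $v$ to $v_e$, and with $x_a$ otherwise. Fix a part $Q_1\in\cQ$, and let $U$ range over all unions of other parts. Obtain $\Gamma_U$ by deleting the edges between copies and vertices $v_e$ with $e\in\partial U$. Let $T_U$ be its labeled adjacency matrix, and work in characteristic two. Then $\det T_U$ is the square of the Pfaffian, so it is the sum, over the perfect matchings of $\Gamma_U$, of the squared products of labels.

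Put $\Psi=\sum_U\det T_U$. Consider a perfect matching of $\Gamma$ whose factor has $j$ components after the parts are identified. It occurs in exactly $2^{j-1}$ of the graphs $\Gamma_U$, so its monomial survives in $\Psi$ exactly when $j=1$. Hence the coefficient of $y^{4s}$ is a nonzero polynomial in $x$ exactly when there is a solution of cost $s$.

Substitute random values for $x$ from a field of characteristic two and sufficiently large polynomial size, and interpolate in $y$. By the Schwartz--Zippel lemma this finds the least $s$ with high probability. Then go through the edges of $\Gamma$, deleting an edge whenever a fresh test shows that the coefficient of $y^{4s}$ stays nonzero. If all tests are correct, what remains is a perfect matching that gives an optimal solution. There are polynomially many tests, so the total error probability can be kept below $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
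Apply Lemma~\ref{lem:lpc} to each instance from Theorem~\ref{thm:red}. Return the cheapest output that is a connected $f$-factor. It is optimal with probability at least $9/16$, and the time is $2^{\kappa+\bigoh(\kappa/A)}(n+W)^{\bigoh(1)}$.
\end{proof}

\section{Classification Results}\label{sec:class}

We prove Theorem~\ref{thm:sub} by first fixing all but linearly many edges. Sparsification by containers is used for Hamiltonian cycles and tours in~\cite{KKN,TSP}, and the potential below follows the hard-core approach of Campos and Samotij~\cite{CS}. Here the solution itself may have quadratically many edges, so we apply the method to its difference from a subgraph $H_Z$.

\begin{lemma}\label{lem:sparse}
For every fixed $\epsilon>0$, one can list in deterministic time $\bigoh^*(2^{3\epsilon n})$ pairs $(B,E_0)$ of edge sets with $|E_0|=\bigoh_\epsilon(n)$, such that one pair satisfies $H^*\sd B\subseteq E_0$.
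\end{lemma}

\begin{proof}
We make three rounds of guesses, each implemented by enumeration in time $\bigoh^*(2^{\epsilon n})$.

\emph{Round 1: a nearby subgraph.} Apply Lemma~\ref{lem:fixed} with $r$ equal to a constant integer $a\ge6$. By Markov's inequality, some $Z$ has $|Z|\le36n/a$ and $\sum_{v\notin Z}\err_Z(v)\le6an$. Lemma~\ref{lem:inside} gives $\sum_{v\in Z}\err_Z(v)\le8n$. Put $B=H_Z$ and $D=H^*\sd B$. Then $|D|\le4an$. Guess $Z$, and guess $d_B$ among at most $2^{|Z|}\binom{8n+|Z|}{|Z|}$ possibilities. This determines $B$ by~\eqref{eq:recover}, and it fits the time bound if $a$ is large enough.

\emph{Round 2: an almost proper coloring of $D$.} Let $q$ be a constant power of two. Color $E$ uniformly and pairwise independently with $q$ colors, using a sample space of polynomial size. Let $Y$ be the set of vertices incident with two edges of $D$ of the same color. Then
\[
\Pr[v\in Y]\le\min\{1,d_D(v)^2/q\}\le d_D(v)/\sqrt q,
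\]
so some coloring has $|Y|\le8an/\sqrt q$. Guess this coloring and $Y$, and guess $H^*\cap E[Y]$ from $\cR(Y,E[Y],B,4an)$. This fits the time bound if $q$ is large enough. We now know $D\cap E[Y]$, and we discard guesses in which it has more than $4an$ edges.

\emph{Round 3: a container for each color.} Let $E_i$ be the set of edges of color $i$ outside $E[Y]$, and let $D_i=D\cap E_i$. Fix a small constant $0<s\le1/2$, and put $L=\lceil2sn\rceil+1$ and $p=s^2/256$. For every $0\le j\le L$ and every $U\subseteq V$ with $|U|\le2j$, put $F=E_i\cap E[U]$ and compute the sets
\[
R\sd(B\cap F),\qquad R\in\cR(U,F,B,j).
\]
There are at most $256^j$ of them. Keep those with exactly $j$ elements, and let $\cS$ be the family of all sets kept. It is computed in time $\bigoh^*(2^{\bigoh(s\log(1/s)n)})$, which is $\bigoh^*(2^{\epsilon n/q})$ for small $s$.

Every $J\subseteq D_i$ with $|J|\le L$ belongs to $\cS$. To see this, let $U$ be the set of ends of its edges. An edge of $D\cap F$ has an end in $U\setminus Y$. That end meets only one edge of $D_i$, and it meets an edge of $J$. Hence $D\cap F=J$, and Lemma~\ref{lem:dp} applies with $j=|J|$.

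Define $\Phi(J)=\sum_{I\in\cS,\,I\supseteq J}p^{|I\setminus J|}$. Then
\[
\Phi(\emptyset)\le\sum_{U\subseteq V}\ \sum_{j\ge|U|/2}s^{2j}\le2(1+s)^n<2^L.
\]
Start with $J=\emptyset$. As long as some $e\in D_i\setminus J$ has $\Phi(J\cup\{e\})\le\Phi(J)/2$, add it to $J$. While $|J|\le L$ we have $J\in\cS$, and so $\Phi(J)\ge1$. The process therefore stops with $|J|<L$. At that point $D_i$ is contained in
\[
C_i=J\cup\{e\notin J:\Phi(J\cup\{e\})>\Phi(J)/2\}.
\]
For any $J\in\cS$ we have $\sum_{e\notin J}p\,\Phi(J\cup\{e\})\le L\Phi(J)$, and hence $|C_i|\le L+2L/p$. Guess $J\in\cS$ for each of the $q$ colors, and output $B$ together with $E_0=(D\cap E[Y])\cup\bigcup_iC_i$.
\end{proof}

\begin{lemma}\label{lem:ham}
Given $B,E_0\subseteq E$, one can construct in polynomial time a digraph with $\bigoh(n+|E_0|)$ vertices that is Hamiltonian if and only if some connected $f$-factor agrees with $B$ outside $E_0$.
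\end{lemma}

\begin{proof}
Obtain a multigraph $G_0$ from $(V,E_0)$ by identifying each component of $B\setminus E_0$ to one vertex and deleting loops. We seek $X\subseteq E_0$ such that $(B\setminus E_0)\cup X$ is an $f$-factor and $X$ contains a spanning tree of $G_0$. The sum of $d$ bits is computed by a circuit of size $\bigoh(d)$. So the degree condition is expressed by a $3$-CNF formula $\varphi$ of size $\bigoh(n+|E_0|)$, with a variable $x_e$ for each $e\in E_0$ and auxiliary variables.

\emph{Connectivity.} For each vertex $u$ of $G_0$ take a directed cycle $C_u$ of length $2d_{G_0}(u)+2$. Reserve vertex-disjoint arcs of $C_u$, one for each edge at $u$ and one spare. Suppose that $e=uv$ has the reserved arcs $(p,p')$ in $C_u$ and $(q,q')$ in $C_v$. Add the arcs $(p,q')$ and $(q,p')$, and subdivide $(p,p')$ by a new vertex $t_e$.

Consider a directed cycle that visits all vertices except possibly some $t_e$. For each $e$, it either uses $p,t_e,p'$ and $(q,q')$, or it uses both added arcs and misses $t_e$. In the second case we say that it \emph{crosses} $e$. The crossed edges form a connected spanning subgraph of $G_0$. Conversely, crossing exactly the edges of a spanning tree gives such a cycle, because each crossing merges two cycles.

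\emph{The formula.} Apply the textbook reduction to directed Hamiltonian paths~\cite[Chapter~7]{Sipser} to $\varphi\wedge\bigwedge_{e\in E(G_0)}(x_e)$. It consists of a chain of bidirected paths, one for each variable, and one vertex for each clause. The direction in which a path is traversed is the value of its variable. Each occurrence of the variable has its own pair of consecutive vertices $\alpha,\alpha'$ on the path, with a detour $\alpha\to t\to\alpha'$ through the clause vertex $t$ in the satisfying direction. The pair is flanked by vertices that have only two neighbors. Use $t_e$ as the vertex of the clause $(x_e)$, and replace one spare arc by the chain.

In a Hamiltonian cycle, $\alpha$ and $\alpha'$ are adjacent to their flanking vertices. So the cycle uses $(\alpha,t)$ if and only if it uses $(t,\alpha')$. It follows that the cycle always leaves a clause vertex along the detour by which it entered; this includes the detours $p,t_e,p'$. The cycle thus defines an assignment satisfying $\varphi$. Whenever it crosses $e$, it visits $t_e$ from the path of $x_e$, so $x_e$ is true. Hence the true variables $x_e$ give a suitable set $X$.

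Conversely, given $X$, cross a spanning tree contained in $X$ and traverse the chain according to a satisfying assignment that encodes $X$. Visit the remaining clause vertices by detours.
\end{proof}

Lemmas~\ref{lem:sparse} and~\ref{lem:ham}, with $\epsilon$ rescaled, give the reduction in Theorem~\ref{thm:sub}. For fixed $\epsilon$, the algorithm of~\cite{KKN} decides each digraph in time $2^{o(n)}$. This completes the proof.

\section{Concluding remarks}

We obtained a single-exponential dependence on $g$ over the whole range of degree bounds $f\ge n/g$, and more generally on $\kappa$. We also obtained deterministic algorithms for every $f$. Two questions are not settled here.

The first is the question of Ganian et al.\ whether the case $g=\Theta(\log n)$ has a deterministic polynomial algorithm. Theorem~\ref{thm:det} is only quasi-polynomial there.

The second is whether time $2^{o(\kappa)}n^{\bigoh(1)}$ is possible. Theorem~\ref{thm:sub} gives a subexponential dependence on $\kappa$ when $\kappa=\Omega(n)$. When $\delta\to\infty$, the reduction of Theorem~\ref{thm:red} costs only $2^{o(\kappa)}n^{\bigoh(1)}$. In that range it would suffice to solve \textsc{List Partition Connector} in time subexponential in the number of parts.

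\end{document}
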